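\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{1\alph{assumption}}
\newtheorem*{remark}{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\osc}[1]{\|#1\|_{\mathrm{osc}}}
\newcommand{\vnorm}[1]{\|#1\|_{\mathrm{var}}}

\title{Random walks in dynamic random environments:\\
A short proof of the transference principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

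\begin{document}
\maketitle

\begin{abstract}
The transference principle of Redig and V\"ollering turns a coupling
estimate for a Markovian environment into a mixing estimate for the
environment seen from a random walker. We give a short proof that uses one
walker and no stopping times. Both parts of the theorem follow from a single
Duhamel inequality, in a stronger form in which the suprema over initial
configurations stand inside the time integral. The same inequality transfers
rates of convergence.

The original proof of the second part tacitly uses integrability of its
coupling bound near time zero. We show that this is automatic for finite spin
spaces and that, in general, the statement is false without it.
\end{abstract}

\section{Introduction}

A random walk in a dynamic random environment jumps at rates that depend on a
second stochastic process. Much of its long-time behavior can be read off
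from the environment process, which is the configuration recentered at the
walker. Hypotheses, however, are naturally placed on the environment alone,
and one has to carry them over to the moving frame.

When the interaction is weak, this can be done by expanding the semigroup in
a Dyson--Phillips series [\citet{AHR11}, \citet{ABF18}]. For strong
interaction there is a device of \citet{CZ04}: with small but positive
probability the walker ignores the environment for a long time, during which
the environment forgets its past. It was adapted to dynamic environments by
\citet{AHR11}, and \citet{BV23} used it to obtain mixing rates for elliptic
finite-range walks under a mixing condition of total variation type.

\citet{RV13} proved a transference principle that needs no smallness,
ellipticity or finite range; see also the earlier version \citet{RV11}. They
assume that two copies of the environment can be coupled so that their
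expected distance at a site is integrable against $t^d\,dt$. They conclude
that the environment process forgets its initial state at an integrable rate.
Their proof extends the coupling by two walkers and two bounding walks. It
shows, by an exponential formula and Jensen's inequality, that the walkers
have a positive chance of never separating, and it restarts at the separation
time by the strong Markov property. The second part of their theorem, on
single-site perturbations, takes a further argument. It also relies on
modifying the coupling so that the hypothesis of the first part holds.

Here we let one walker move in the first copy of the environment and look at
both copies from its position. Duhamel's formula then gives a renewal
inequality for the oscillation of the semigroup. Its kernel is integrable but
may have large mass. Holding the walker still up to a fixed time $r$ removes
the part of the kernel on $[0,r]$, and one integration finishes the proof.
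There is no separation time to estimate and no restart, the coupling is used
as given, and the second part of the theorem is the case $r=0$ of the same
inequality.

The ingredients have precedents. The Poisson clocks and the sum over the sites
that the walker can reach are taken from \citet{RV13}. Duhamel's formula is
the first step of the expansions cited above. Holding the walker still is a
form of the Comets--Zeitouni device, which we use as in Doeblin's minorization
argument. The contribution of this paper is to combine them so that the
coupling of the walkers becomes unnecessary.

Section~\ref{sec:model} fixes the setting and Section~\ref{sec:EP} states the
results. Section~\ref{sec:example} gives the example showing that the second
part needs integrability near time zero. The proofs are in
Section~\ref{sec:proofs}, which does not depend on that example.

\section{The model}\label{sec:model}

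The setting is that of \citet{RV13}.

\subsection{Environment}

Let $(E,\rho)$ be a compact metric space with $\rho\le1$. Give
$\Omega=E^{\bZ^d}$ the product topology, and define shifts by
$\theta_x\eta(y)=\eta(y-x)$. The environment $(\eta_t)_{t\ge0}$ is a Feller
process on $\Omega$ with c\`adl\`ag paths. Its semigroup $S^E_t$ on
$\cC(\Omega)$ commutes with the shifts and has generator $L^E$.

\subsection{Lipschitz functions}

Write $(\Omega\times\Omega)_x$ for the set of pairs of configurations that
differ at $x$ and nowhere else. For $f\in\cC(\Omega)$ put
\begin{align*}
\delta_f(x)&=\sup_{(\eta,\xi)\in(\Omega\times\Omega)_x}
 \frac{|f(\eta)-f(\xi)|}{\rho(\eta(x),\xi(x))},
&\tn f&=\sum_{x}\delta_f(x),\\
\osc f&=\sup_{\eta,\xi\in\Omega}|f(\eta)-f(\xi)|,
&\vnorm f&=\sum_{x}\sup_{(\eta,\xi)\in(\Omega\times\Omega)_x}|f(\eta)-f(\xi)|.
\end{align*}
Changing one site at a time and using continuity gives
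\begin{equation}\label{eq:telescope}
|f(\eta)-f(\xi)|\le\sum_y\delta_f(y)\,\rho(\eta(y),\xi(y)),
\qquad \osc f\le\vnorm f\le\tn f .
\end{equation}

\subsection{The walker and its rates}

In the environment $\eta$, the walker jumps from $x$ to $x+z$ at rate
$\alpha(\theta_{-x}\eta,z)$, where $0\le\alpha(\cdot,z)\in\cC(\Omega)$ for
$z\in\bZ^d\setminus\{0\}$. Let $\lambda_z=\sup_\eta\alpha(\eta,z)$, and let
$\|z\|$ be the maximum norm. The standing assumptions are
\[
\|\alpha\|_1=\sum_z\|z\|\lambda_z<\infty,
\qquad
\tn\alpha=\sum_z\tn{\alpha(\cdot,z)}<\infty .
\]
In particular $\lambda=\sum_z\lambda_z$ is finite.

\subsection{Environment process}

The environment recentered at the walker has semigroup $S^\EP_t$ on
$\cC(\Omega)$, with generator
\[
L^\EP f=L^Ef+\sum_z\alpha(\cdot,z)\nabla_zf,
\qquad \nabla_zf(\eta)=f(\theta_{-z}\eta)-f(\eta).
\]
The sum is a bounded operator of norm at most $2\lambda$, so $L^\EP$ and
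$L^E$ have the same dense domain $\cD$.

\subsection{Coupling of the environment}

We are given a translation invariant family $\hP_{\eta,\xi}$ of laws of pairs
$(\eta^1_t,\eta^2_t)_{t\ge0}$, whose components are copies of the environment
started from $\eta$ and $\xi$. Each component is required to be Markov in the
filtration $(\cF_t)$ of the pair:
\begin{equation}\label{eq:MMP}
\hE_{\eta,\xi}\bigl[f(\eta^i_t)\mid\cF_s\bigr]=S^E_{t-s}f(\eta^i_s),
\qquad i=1,2,\quad s\le t,\quad f\in\cC(\Omega).
\end{equation}
\citet{RV13} ask for this also at stopping times, which we do not need.

\section{Ergodicity of the environment process}\label{sec:EP}

\subsection{Assumptions on the environment}

The mean discrepancy at time $t$ and site $x$ is
$m_{t,x}(\eta,\xi)=\hE_{\eta,\xi}\,\rho(\eta^1_t(x),\eta^2_t(x))$. Set
\[
\kappa_a(t)=\sup_{\eta,\xi\in\Omega}m_{t,0}(\eta,\xi),
\qquad
\kappa_b(t)=\sum_x\sup_{(\eta,\xi)\in(\Omega\times\Omega)_0}m_{t,x}(\eta,\xi).
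\]

\begin{assumption}\label{ass:a}
$\int_0^\infty(1+t)^d\kappa_a(t)\,dt<\infty$.
\end{assumption}

\begin{assumption}\label{ass:b}
$\int_0^\infty(1+t)^d\kappa_b(t)\,dt<\infty$.
\end{assumption}

\begin{remark}
In \citet{RV13} both assumptions are printed with the weight $t^d$. For
Assumption~\ref{ass:a} this makes no difference, since $\kappa_a\le1$. For
Assumption~\ref{ass:b}, the form above is the one their proof uses: the last
step of their Lemma~5.4 integrates $\kappa_b$ against $t^d+1$. With the weight
$t^d$ alone, part (b) of their theorem is false; see
Section~\ref{sec:example}.

For finite $E$ the two forms of Assumption~\ref{ass:b} are equivalent. Indeed,
strong continuity gives $h>0$ such that $\eta_u(x)\neq\eta_0(x)$ has
probability at most $1/4$ for all $u\le h$, all $x$ and all initial states. By
\eqref{eq:MMP}, a discrepancy present at time $s$ is present at time
$t\in[s,h]$ with conditional probability at least $1/2$. Hence
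$\kappa_b(s)\le2\kappa_b(t)/\min_{e\ne e'}\rho(e,e')$. So $\kappa_b$ is
bounded near $0$ as soon as it is finite almost everywhere.
\end{remark}

\subsection{Statement of the main theorem}

\begin{theorem}\label{thm:main}
The following bounds hold for all $f\in\cC(\Omega)$ with $\tn f<\infty$, with
finite constants that do not depend on $f$.
\begin{itemize}
\item[\textup{(a)}] If Assumption~\ref{ass:a} or Assumption~\ref{ass:b}
holds, then
\[
\int_0^\infty\osc{S^\EP_tf}\,dt\le C_a\tn f .
\]
\item[\textup{(b)}] If Assumption~\ref{ass:b} holds, then
\[
\int_0^\infty\vnorm{S^\EP_tf}\,dt\le C_b\tn f .
\]
\end{itemize}
\end{theorem}

Theorem~3.1 of \citet{RV13} bounds the quantities
\[
\sup_{\eta,\xi}\int_0^\infty|S^\EP_tf(\eta)-S^\EP_tf(\xi)|\,dt,
\qquad
\sum_x\sup_{(\eta,\xi)\in(\Omega\times\Omega)_x}
\int_0^\infty|S^\EP_tf(\eta)-S^\EP_tf(\xi)|\,dt .
\]
These are at most the left-hand sides of (a) and (b), respectively.

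\subsection{Speed of convergence}

The weighted refinement [\citet{RV13}, Theorem~3.4] also holds with the
suprema inside the integral.

\begin{theorem}\label{thm:phi}
Let $\phi$ be continuous and nondecreasing on $[0,\infty)$, with $\phi(0)=1$
and $\phi(s+t)\le\phi(s)\phi(t)$. In either part of Theorem~\ref{thm:main},
suppose that the assumption holds with an extra factor $\phi(t)$ in the
integral. Then there is $K_0$ such that, for all $K>K_0$, the conclusion holds
with an extra factor $\phi(t/K)$ in the integral and with a constant that is
nonincreasing in $K$.
\end{theorem}

\section{Example: A layered environment with fast layers}\label{sec:example}

We show that $\int_0^\infty t^d\kappa_b(t)\,dt<\infty$ does not imply part
(b), even in its original form and with $\alpha=0$. As in Section~4 of
\citet{RV13}, the environment is a weighted stack of layers, but here the deep
layers are fast and have long range.

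Let $E$ consist of the sequences $(u_n,v_n)_{n\ge1}$ in $[0,1]^2$, with
distance $\sum_n2^{-n-1}(|u_n-u_n'|+|v_n-v_n'|)$. Fix sets $B_n\subset\bZ^d$
with $|B_n|=4^n$, and let layer $n$ evolve deterministically by
\[
u_{n,t}(x)=e^{-2^nt}u_n(x),\qquad
v_{n,t}(x)=e^{-2^nt}\Bigl(v_n(x)+2^nt\max_{y\in x+B_n}u_n(y)\Bigr).
\]
This is a continuous, translation invariant semiflow on $\Omega$, hence a
Feller process, and its only coupling is Markov. We have
\[
\kappa_a(t)\le(1+2t)e^{-2t},\qquad
\kappa_b(t)\le\sum_n2^n(1+2^nt)e^{-2^nt}.
\]
Thus Assumption~\ref{ass:a} holds, and
$\int_0^\infty t^d\kappa_b(t)\,dt\le(d!+(d+1)!)\sum_n2^{-nd}<\infty$.

Take $\alpha=0$ and $f=\sum_n2^{-n}v_n(0)$, so that $\tn f\le2$. Let $\xi$ be
the zero configuration, and obtain $\eta^x$ from it by setting $u_n(x)=1$ for
all $n$. Then $(\eta^x,\xi)\in(\Omega\times\Omega)_x$, but
\[
\sum_x\int_0^\infty|S^\EP_tf(\eta^x)-S^\EP_tf(\xi)|\,dt
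=\sum_n|B_n|\int_0^\infty te^{-2^nt}\,dt=\sum_n1=\infty .
\]

\section{Proofs}\label{sec:proofs}

We view both copies of the environment from one walker.
Lemma~\ref{lem:close} says that the two views are close.
Lemma~\ref{lem:duhamel} computes the error made by treating the second view as
an environment process. Together they give the inequality \eqref{eq:key}, from
which both theorems follow.

To handle the two assumptions at once, define for $G\colon\Omega^2\to[0,\infty]$
\[
N(G)=\sup_{\Omega^2}G\quad\text{under Assumption~\ref{ass:a}},
\qquad
N(G)=\sum_x\sup_{(\Omega\times\Omega)_x}G\quad\text{under Assumption~\ref{ass:b}},
\]
and let $\kappa=\kappa_a$ or $\kappa=\kappa_b$ accordingly. In either case $N$
is monotone, positively homogeneous, and subadditive under sums and integrals.
Translation invariance gives $N(m_{t,x})=\kappa(t)$ for every $x$. Put
\[
k(t)=e^{2^d\|\alpha\|_1}(1+t)^d\kappa(t),
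\qquad I=\int_0^\infty k(t)\,dt<\infty .
\]

Fix $r\ge0$. Independently of the coupling, take independent Poisson clocks of
rates $\lambda_z$, and give each ring an independent uniform mark $U\in[0,1]$.
The walker $X$ stays at $0$ up to time $r$. When clock $z$ rings at a time
$s>r$, it jumps by $z$ if $U\lambda_z<\alpha(\theta_{-X_{s-}}\eta^1_s,z)$. The
two views are
\[
\zeta^i_s=\theta_{-X_s}\eta^i_s,\qquad i=1,2 .
\]
We write $\hE$ for the expectation on this enlarged space and regard it as a
function of the initial pair $(\eta,\xi)$.

\begin{lemma}\label{lem:close}
For $t\ge0$ and $g\in\cC(\Omega)$ with $\tn g<\infty$,
\[
N\bigl(\hE|g(\zeta^1_t)-g(\zeta^2_t)|\bigr)\le k(t)\tn g .
\]
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_n$ be the labels of the rings up to time $t$, and let $R$ be
the set of their subset sums. This set contains $X_t$ and is independent of
the environments. By \eqref{eq:telescope},
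\[
\hE|g(\zeta^1_t)-g(\zeta^2_t)|\le\sum_{x,y}\bP(x\in R)\,\delta_g(y)\,m_{t,x+y}.
\]
Applying $N$ gives the bound $\bE|R|\,\kappa(t)\tn g$.

To estimate $|R|$, put $\ell=1+t$. The subset sums of those $z_j$ with
$\|z_j\|\le\ell$ take at most
$1+\sum\|z_j\|\le\ell\prod(1+\|z_j\|/\ell)$ values in each coordinate, the sum
and product running over these $j$. Each remaining $z_j$ at most doubles the
number of subset sums. Since $(1+u)^d\le1+2^du$ for $0\le u\le1$, and
$2\le1+2^du$ for $u>1$,
\[
|R|\le\ell^d\prod_{j=1}^n\bigl(1+2^d\|z_j\|/\ell\bigr).
\]
Clock $z$ rings a Poisson$(t\lambda_z)$ number of times, so the product has
mean $\exp(2^d\|\alpha\|_1t/\ell)\le e^{2^d\|\alpha\|_1}$.
\end{proof}

\begin{remark}
\citet{RV13} sum over the smallest box containing $R$, and take its mean
volume to be the product of its mean side lengths. The sides can be dependent,
and the mean volume can be infinite, for instance when $d=2$ and
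$\lambda_{(n,n)}=n^{-3}$. Counting $R$ itself shows that a first moment is
enough, as they state.
\end{remark}

\begin{lemma}[Duhamel's formula]\label{lem:duhamel}
For $f\in\cC(\Omega)$, $t\ge r$ and $i=1,2$,
\[
\hE f(\zeta^i_t)-S^E_rS^\EP_{t-r}f(\eta^i_0)
=\int_r^t\hE\sum_z\bigl[\alpha(\zeta^1_s,z)-\alpha(\zeta^i_s,z)\bigr]
 \nabla_zS^\EP_{t-s}f(\zeta^i_s)\,ds .
\]
\end{lemma}

\begin{proof}
Both sides are continuous in $f$ for the uniform norm, so we may take
$f\in\cD$. Let $g_s=S^\EP_{t-s}f\in\cD$ and $F(s)=\hE g_s(\zeta^i_s)$. The
left-hand side is $F(t)-F(r)$. For $r\le s<s+h\le t$, the increment
$F(s+h)-F(s)$ equals
\[
\hE(g_{s+h}-g_s)(\zeta^i_{s+h})
+\hE\bigl[g_s(\theta_{-X_s}\eta^i_{s+h})-g_s(\zeta^i_s)\bigr]
+\hE\bigl[g_s(\zeta^i_{s+h})-g_s(\theta_{-X_s}\eta^i_{s+h})\bigr].
\]
Given the clocks and marks, $X_s$ is $\cF_s$-measurable. So by \eqref{eq:MMP}
and translation invariance, the second term is $\hE(S^E_hg_s-g_s)(\zeta^i_s)$.
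The integrand of the third vanishes unless a clock rings in $(s,s+h]$, and two
or more rings have probability $O(h^2)$. As $L^\EP g_s$ and $L^Eg_s$ are
uniformly bounded, all three terms are $O(h)$ uniformly in $s$. Divided by
$h$, they converge as $h\downarrow0$, by right-continuity of the paths, to
\[
-\hE L^\EP g_s(\zeta^i_s),\qquad
\hE L^Eg_s(\zeta^i_s),\qquad
\hE\sum_z\alpha(\zeta^1_s,z)\nabla_zg_s(\zeta^i_s).
\]
Thus $F$ is Lipschitz, and its right derivative is the integrand in the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D(t)=\osc{S^\EP_tf}\le\tn f$, and write
$\Delta g(\eta,\xi)=|g(\eta)-g(\xi)|$. In Lemma~\ref{lem:duhamel} the integral
vanishes for $i=1$. Subtract the two identities, use
$|\nabla_zS^\EP_{t-s}f|\le D(t-s)$, and apply Lemma~\ref{lem:close} to $f$ and
to each $\alpha(\cdot,z)$. This gives, for all $t\ge r\ge0$,
\begin{equation}\label{eq:key}
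N\bigl(\Delta S^E_rS^\EP_{t-r}f\bigr)
\le k(t)\tn f+\tn\alpha\int_r^tk(s)D(t-s)\,ds .
\end{equation}

(a) Choose $r$ with $\tn\alpha\int_r^\infty k(s)\,ds\le\frac12$, and put
$q=e^{-\lambda r}$. Whatever the environment does, the walker of
Section~\ref{sec:model} makes no jump in $[0,r]$ with probability at least
$q$. Hence $S^\EP_r-qS^E_r$ is a positive operator. It maps $1$ to $1-q$, so it
multiplies oscillations by at most $1-q$. Apply it to $S^\EP_{t-r}f$. Since
$\osc g\le N(\Delta g)$ for $g\in\cC(\Omega)$ by \eqref{eq:telescope}, the
bound \eqref{eq:key} yields, for $t\ge r$,
\begin{equation}\label{eq:renewal}
D(t)\le(1-q)D(t-r)+q\,k(t)\tn f+q\tn\alpha\int_r^tk(s)D(t-s)\,ds .
\end{equation}
Let $T>r$ and $M=\int_0^TD(t)\,dt<\infty$. Integrating \eqref{eq:renewal} over
$[r,T]$, we find
\[
M\le r\tn f+(1-q)M+qI\tn f+\tfrac q2M .
\]
Therefore $M\le2(re^{\lambda r}+I)\tn f$ for every $T$, which is (a) with
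$C_a=2(re^{\lambda r}+I)$.

(b) Take $r=0$ in \eqref{eq:key}, so that its left-hand side is
$\vnorm{S^\EP_tf}$. Integrating and using (a) gives (b) with
$C_b=(1+\tn\alpha C_a)I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phi}]
Keep $r$ and $q$ from part (a). For $K\ge1$ let $\phi_K(t)=\phi(t/K)$,
$I_K=\int_0^\infty\phi_Kk\,dt<\infty$, and
\[
\gamma_K=(1-q)\phi_K(r)+q\tn\alpha\int_r^\infty\phi_K(s)k(s)\,ds .
\]
By dominated convergence, $\gamma_K$ decreases as $K\to\infty$ to a limit that
is at most $1-q/2$. Pick $K_0\ge1$ with $\gamma_{K_0}<1$, and let $K>K_0$.
Multiply \eqref{eq:renewal} by $\phi_K(t)$, use
$\phi_K(t)\le\phi_K(s)\phi_K(t-s)$, and integrate over $[r,T]$. For
$M=\int_0^T\phi_KD\,dt$ this gives
\[
M\le(r\phi_K(r)+qI_K)\tn f+\gamma_KM .
\]
So (a) holds with $C_a(K)=(r\phi_K(r)+qI_K)/(1-\gamma_K)$. Treating
\eqref{eq:key} with $r=0$ in the same way gives (b) with
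$C_b(K)=(1+\tn\alpha C_a(K))I_K$. Both constants are nonincreasing in $K$.
\end{proof}

\begin{remark}
The proofs apply unchanged to
$N(G)=\sum_x\sup_{(\eta,\xi)\in(\Omega\times\Omega)_x}
G(\eta,\xi)/\rho(\eta(x),\xi(x))$. If
$\int_0^\infty(1+t)^dN(m_{t,0})\,dt<\infty$ for this $N$, they give
$\int_0^\infty\tn{S^\EP_tf}\,dt\le C\tn f$. This covers the Lipschitz variant
mentioned after Theorem~3.1 in \citet{RV13}, again with the weight $(1+t)^d$.
\end{remark}

\end{document}
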